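\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\Oi}{O_\infty}
\newcommand{\dn}{d^{\nabla}}

\begin{document}
\title{Optimal Curvature Decay on ALE Manifolds\\ from the Green Kernel of $d+d^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.-Y.\ S.\ Chen's theorems on the decay of asymptotically locally Euclidean (ALE) metrics, including the optimal order $n-2$ for scalar flat K\"ahler, harmonic and (anti-)self-dual metrics. The proof rests on one estimate for the Euclidean Green kernel of $d+d^*$ and treats all dimensions $n\geq 4$ together.
\end{abstract}

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\geq 4$, and $r$ is the distance to a base point. The symbols $Rm$, $Rc$, $R$ and $W$ stand for the full, Ricci, scalar and Weyl curvatures, and $(\delta Rm)_{jkl}=\nabla^iR_{ijkl}$.

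\begin{defn}\label{d:ale}
A complete manifold $(M,g)$ is ALE of order $\tau>0$ if, after a compact set is removed, each component can be identified with $(\RR^n\setminus B_{r_0})/\Gamma$, for a finite group $\Gamma\subset O(n)$ acting freely on the sphere, so that
$$\de^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})\quad\text{for all } k\geq0.$$
It is ALE of order $0$ if this holds with $o(|x|^{-k})$ on the right.
\end{defn}

The problem is to improve an order $0$ chart, given information on the curvature. The Ricci-flat case goes back to Bando-Kasue-Nakajima \cite{BKN89} and Cheeger-Tian \cite{CT94}. In dimension 4, Tian-Viaclovsky \cite{TV05} reached every order below $2$ for scalar flat metrics that are (anti-)self-dual or harmonic, and Streets \cite{Str10} did so for Bach-flat ones. Chen-LeBrun-Weber \cite{CLW08} reached order $2$ in the anti-self-dual case. The two theorems that we reprove are the main results of S.-Y.\ S.\ Chen \cite{Chen09}.

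\begin{thm}\label{t:delRm}
Let $(M,g)$ be ALE of order $0$.

(a) Suppose that $s>0$ and $\nabla^k\delta Rm=O(r^{-(k+s+3)})$ for all $k\geq0$. If $s\neq n-2$, then $(M,g)$ is ALE of order $\min\{s,n-2\}$. If $s=n-2$, it is ALE of every order less than $n-2$.

(b) Suppose that $\nabla^kRc=O(r^{-(k+n)})$ for all $k\geq 0$. Then $(M,g)$ is ALE of order $n-2$.
\end{thm}

Write $C_s$ for the least constant with $\|f\|_{L^{2n/(n-2)}}\leq C_s\|\nabla f\|_{L^2}$ for all compactly supported Lipschitz functions $f$. In \cite{Chen09}, Theorem~\ref{t:delRm} carries the further hypotheses $C_s<\infty$ and $|Rm|\in L^{n/2}$, which we do not need. It also admits some $s\leq0$ when $n=4,5$; for these the given chart already satisfies the conclusion.

\begin{thm}\label{t:Kahler}
Let $(M,g)$ be complete and noncompact, with $C_s<\infty$, $|Rm|\in L^{n/2}(M)$, and $R=0$ outside a compact set. Assume one of the following:

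(a) $g$ is K\"ahler;

(b) $g$ is harmonic, that is, $\delta Rm=0$;

(c) $n=4$ and $g$ is (anti-)self-dual, that is, $W^-=0$ or $W^+=0$.

\noindent Then $(M,g)$ has finitely many ends and is ALE of order $n-2$.
\end{thm}

Remark: The definition in \cite{Chen09} has $\Gamma\subset SO(n)$. This is automatic when $n$ is even or $M$ is orientable, and our change of coordinates preserves it. In the remaining case one must allow $O(n)$ in Theorem~\ref{t:Kahler}~(b), as the quotient of the Schwarzschild metric by $\pm1$ shows for odd $n$.

\medskip

Chen's proof combines Moser iteration, a Pohozaev identity and four refined Kato-type inequalities, with separate arguments in low dimensions. Ache-Viaclovsky \cite{AV12} gave a second proof of the decay in Theorem~\ref{t:Kahler}, based on the Cheeger-Tian gauge and a three annulus lemma. Their method also covers more general systems, which we do not consider.

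Here is an outline of our argument. We regard $Rm$ as a closed $2$-form with values in a bundle. After a cutoff, a $2$-form $u$ on $\RR^n$ is recovered from $du$ and $d^*u$ by convolution with a kernel of size $|x|^{1-n}$. The $3$-form $du$ is closed, the $1$-form $d^*u$ is coclosed, and $3<n$. So Stokes' theorem removes the leading term of the convolution, and $u$ decays at any rate below $n$ that the data allow. At the rate $n$ a logarithm can come only from the first moments of the data. In Theorem~\ref{t:delRm}~(b) the contracted Bianchi identity keeps these moments bounded. In Theorem~\ref{t:Kahler} (a) and (c), the Ricci tensor is itself a closed and coclosed $2$-form, so the same estimate applies to it. The same kernel also produces the coordinates.

Several of these ideas are known. The decay of closed and coclosed forms on Euclidean ends is obtained by expansion in spherical harmonics in Kr\"oncke-Petersen \cite[Section 4]{KP}, and a divergence condition removes leading terms in \cite[Section 2]{AV12}. The rate $r^{-4}$ for Yang-Mills fields in dimension 4 is treated in \cite{Rade93} and \cite{GP97}, and Yang-Mills methods are applied to $Rm$ in \cite{TV05}. The description of the curvature of $\Lambda^+$ is that of \cite{AHS78}, and our use of the Bianchi identity is the classical virial identity for a divergence-free tensor. Proposition~\ref{p:coord} is a version of the coordinate theorem of \cite{BKN89}, which \cite{Chen09} quotes. We include a short proof in a radial gauge, a device familiar from \cite{Uhl82}.

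The proof of Theorem~\ref{t:delRm} uses no analysis beyond the Newtonian potential and interior Schauder estimates. For Theorem~\ref{t:Kahler} we start, as \cite{Chen09} does, from the known existence of an order $0$ chart; \cite{AV12} assumes such a chart.

Section~\ref{s:prelim} fixes notation and recalls background. Section~\ref{s:forms} contains the decay estimate, and Section~\ref{s:coord} constructs the coordinates. The two theorems are deduced in Section~\ref{s:thm}.

\section{Preliminaries}\label{s:prelim}

We treat one end at a time and lift it to $\Omega=\{|x|\geq r_0\}\subset\RR^n$, where $g$ has order $0$. As $|x|$ is comparable to the distance function, we put $r=|x|$ on $\Omega$. We also put $\rho=1+|x|$, and fix a smooth radial function $\chi$ that vanishes on a neighborhood of $\{r\leq r_0\}$ and equals $1$ for $r\geq2r_0$. Balls $B_L$ and spheres $S_L$ are Euclidean.

For a tensor $T$, the notation $T=\Oi(r^{-a})$ means that $\de^kT=O(r^{-a-k})$ for all $k\geq0$. The Christoffel symbols are $\Oi(r^{-1})$, so it is equivalent to ask that $\nabla^kT=O(r^{-a-k})$ for all $k$. In particular $Rm=\Oi(r^{-2})$.

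Let $v$ solve a linear system $a^{ij}\de_i\de_jv+b^i\de_iv+cv=\Oi(r^{-\sigma-2})$ on $\Omega$, where $a^{ij}=\Oi(1)$ is scalar and uniformly elliptic, $b^i=\Oi(r^{-1})$ and $c=\Oi(r^{-2})$. Rescaling the interior Schauder estimates gives
\begin{equation}\label{i:schauder}
r^k|\de^kv(x)|\leq C_k\Big(\sup_{B_{r/2}(x)}|v|+r^{-\sigma}\Big)\qquad (r=|x|\geq 4r_0).
\end{equation}

On $\RR^n$ let $D=d+d^*$ be the Euclidean operator, so that $D^2=-\Delta$. Applying $D$ to the Newtonian kernel gives a matrix-valued fundamental solution $K$ of $D$, smooth away from $0$ and homogeneous of degree $1-n$. If $f$ is a smooth form with $f=O(\rho^{-1-a})$ for some $a>0$, then $K*f$ is a smooth solution of $Du=f$ tending to $0$ at infinity. By Liouville's theorem it is the only one.

For a $2$-form $F$ with values in a tensor bundle, let $\dn F$ be its covariant exterior derivative and $(\delta F)_j=\nabla^iF_{ij}$. Viewing $Rm$ as a $2$-form in its first two indices, the Bianchi identities read
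\begin{equation}\label{e:bianchi}
\dn Rm=0,\qquad (\delta Rm)_{jkl}=\nabla_kR_{jl}-\nabla_lR_{jk},\qquad \nabla^iR_{ij}=\tfrac12\nabla_jR.
\end{equation}

\begin{lemma}\label{l:ricci}
Suppose that $R=0$ and that $g$ is K\"ahler, or that $R=0$, $n=4$ and $g$ is (anti-)self-dual. Then there is a tensor-valued $2$-form $F$ with $\dn F=0$, $\delta F=0$, and $|\nabla^kF|=c|\nabla^kRc|$ for all $k\geq0$, where $c>0$ is a constant.
\end{lemma}

\begin{proof}
In the K\"ahler case take the Ricci form $F=Rc(J\cdot,\cdot)$. It is closed, and it is coclosed by the last identity in (\ref{e:bianchi}).

In dimension 4, choose the orientation so that $W^+=0$. Let $F$ be the projection of $Rm$ to $\Lambda^+$ in its last two indices. The projection is parallel, so $\dn F=0$. The $\Lambda^+\otimes\Lambda^+$ block of $Rm$ is $W^++\frac{R}{12}=0$. The $\Lambda^-\otimes\Lambda^+$ block is the trace-free Ricci tensor, under the parallel identification $S^2_0\cong\Lambda^-\otimes\Lambda^+$; see \cite[Section 1.H]{Besse87}. This gives the equality of norms, and also $*F=-F$, whence $\delta F=\pm*\dn{*F}=0$.
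\end{proof}

Where $R=0$, the three classes in Theorem~\ref{t:Kahler} satisfy $\Delta Rc=Rm*Rc$; see \cite[Section 2]{TV05} and \cite[Section 2.2]{Carron}. The following known result then supplies the initial chart. It gives no rate of decay.

\begin{thm}\label{t:zero}
Let $(M,g)$ be complete and noncompact, with $C_s<\infty$ and $|Rm|\in L^{n/2}(M)$.

(a) {\rm\cite{TV05,CW11,Carron}} If $\Delta Rc=Rm*Rc$ outside a compact set, then $\nabla^kRm=o(r^{-2-k})$ for all $k\geq0$.

(b) {\rm\cite[Theorem 1.1]{TV08}} If $\nabla^kRm=o(r^{-2-k})$ for all $k\geq 0$, then $(M,g)$ has finitely many ends and is ALE of order $0$.
\end{thm}

Part (a) is the $\epsilon$-regularity theorem of those papers, applied on the geodesic ball of radius $r(p)/2$ about a distant point $p$.

\section{Decay of closed two-forms}\label{s:forms}

We begin with the Euclidean estimate.

\begin{lemma}\label{l:kernel}
Let $f$ be a smooth $p$-form on $\RR^n$. Assume that $f$ is closed and $p<n$, or that $f$ is coclosed and $p>0$.

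(a) Let $w=\rho^{-\sigma}+\lambda\rho^{-2}$, where $0<\sigma<n$ and $\lambda\geq0$. If $|f|\leq w/\rho$, then $|K*f|\leq C_0w$, with $C_0$ depending only on $n$ and $\sigma$.

(b) If $f=O(\rho^{-n-1})$ and the moments $\int_{B_L}x_mf\,dx$, $1\leq m\leq n$, are bounded in $L$, then $K*f=O(\rho^{-n})$.
\end{lemma}

\begin{proof}
In (b) put $w=\rho^{-n}$ and scale $f$ so that $|f|\leq w/\rho$. In both cases $w$ is a nonnegative combination of powers $\rho^{-a}$ with $0<a\leq n$. Each integral below is estimated power by power, so no constant depends on $\lambda$.

The bound $|K*f|\leq Cw$ is clear for $|x|\leq2$. Let $L=|x|/2\geq1$. Taylor expansion of $K(x-z)$ for $z\in B_L$ gives
\begin{equation}\label{e:taylor}
(K*f)(x)=K(x)\int_{B_L}f\,dz-\sum_m\de_mK(x)\int_{B_L}z_mf\,dz+E(x),
\end{equation}
where
$$|E(x)|\leq CL^{-n-1}\int_{B_L}|z|^2|f|\,dz+C\int_{|z|>L}|x-z|^{1-n}|f|\,dz\leq Cw(x).$$
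The first integral was bounded using $a<n+1$. For the second, treat $|z|\leq4L$ and $|z|>4L$ separately and use $a>0$.

The moments in (\ref{e:taylor}) are at most $CL^nw(x)$. In (a) this follows from $a<n$, and in (b) it is the hypothesis. As $|\de K(x)|\leq CL^{-n}$, the second term of (\ref{e:taylor}) is at most $Cw(x)$.

For the first term we may assume that $f$ is closed and $p<n$, since the Hodge star reduces the other case to this one. A constant $(n-p)$-form $\alpha$ satisfies $(n-p)\alpha=d(\iota_z\alpha)$, where $\iota_z$ is contraction with the position vector. By Stokes' theorem,
$$(n-p)\Big|\int_{B_L}f\wedge\alpha\Big|=\Big|\int_{S_L}f\wedge\iota_z\alpha\Big|\leq C|\alpha|L^{n-1}w(x).$$
Thus $|\int_{B_L}f\,dz|\leq CL^{n-1}w(x)$. Since $|K(x)|\leq CL^{1-n}$, the first term is also at most $Cw(x)$.
\end{proof}

Next we transfer the estimate to the metric $g$.

\begin{prop}\label{p:decay}
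Let $F=\Oi(r^{-2})$ be a tensor-valued $2$-form on $\Omega$ with $\dn F=0$ and $\delta F=\Oi(r^{-\sigma-1})$.

(a) If $2<\sigma<n$, then $F=\Oi(r^{-\sigma})$.

(b) Suppose that $\sigma=n$, that the chart has order $\tau>0$, and that the moments $\int_{B_L}x_m\,\chi\,\delta F\,dx$ are bounded in $L$. Then $F=\Oi(r^{-n})$.
\end{prop}

\begin{proof}
In coordinates $F$ is a finite list of ordinary $2$-forms, to which we apply the Euclidean operators $d$, $d^*$ and $K*$ entry by entry. Comparing $\nabla$ with $\de$, we find
\begin{equation}\label{i:error}
|dF|+|d^*F+\delta F|\leq\eta\,\big(|\de F|+r^{-1}|F|\big),
\end{equation}
where $\eta=C(|g_{ij}-\delta_{ij}|+r|\de g|)$ tends to $0$. The equation $(\dn\delta+\delta\dn)F=\dn\delta F$ has principal part $g^{ij}\de_i\de_j$, so (\ref{i:schauder}) holds for $v=F$. It therefore suffices to estimate $|F|$. The form $u=\chi F$ is smooth on $\RR^n$ and tends to $0$, so
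$$u=K*du+K*d^*u.$$
Lemma~\ref{l:kernel} applies to both terms, because $du$ is closed of degree $3<n$ and $d^*u$ is coclosed of degree $1$.

(a) For $\lambda>0$ let $w=\rho^{-\sigma}+\lambda\rho^{-2}$. The number $N=\sup|u|/w$ is finite because $F=O(r^{-2})$. All constants below are independent of $\lambda$. By (\ref{i:schauder}), $|F|+r|\de F|\leq C(N+1)w$ for $r\geq4r_0$. Given $\epsilon>0$, we conclude from (\ref{i:error}) that
$$|du|+|d^*u|\leq(\epsilon N+C_\epsilon)\,w/\rho$$
outside a ball depending only on $\epsilon$. After $C_\epsilon$ is increased, this also holds on that ball, since $w\geq\rho^{-\sigma}$. Lemma~\ref{l:kernel}~(a) now gives $N\leq2C_0(\epsilon N+C_\epsilon)$. With $\epsilon=1/(4C_0)$ we get $N\leq4C_0C_\epsilon$. Letting $\lambda\to0$ yields $|u|\leq C\rho^{-\sigma}$.

(b) Choose $\sigma'\in(2,n)$ with $\sigma'+\tau>n$. By (a), $F=\Oi(r^{-\sigma'})$. Since $\eta=O(r^{-\tau})$, (\ref{i:error}) gives
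$$du=O(\rho^{-\sigma'-\tau-1}),\qquad d^*u=-\chi\,\delta F+O(\rho^{-\sigma'-\tau-1}).$$
The error terms remain integrable after multiplication by $x_m$. Hence $du$ and $d^*u$ satisfy the hypotheses of Lemma~\ref{l:kernel}~(b), and $u=O(\rho^{-n})$.
\end{proof}

\section{Coordinates at infinity}\label{s:coord}

\begin{prop}\label{p:coord}
If an end of order $0$ has $Rm=\Oi(r^{-2-\tau})$, where $0<\tau<n$, then it has a chart of order $\tau$.
\end{prop}

\begin{proof}
We construct an orthonormal coframe that is almost closed, and then correct it to a closed one.

\emph{The coframe.} Take a $g$-orthonormal coframe along $S_{r_0}$ and extend it by parallel transport along the rays from the origin. Write it as a column $\theta=P\,dx$; the matrices $P$ and $P^{-1}$ are bounded. Let $\omega,\Phi$ be the connection and curvature matrices of $\theta$, and $\omega_0,\Phi_0$ those of $dx$. With $t=\ln r$ we have $\omega(\de_t)=0$ and
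\begin{equation}\label{e:frame}
\Phi=P\Phi_0P^{-1},\qquad\de_t\omega=\iota_{\de_t}\Phi,\qquad dP=P\omega_0-\omega P.
\end{equation}
In the product metric of the cylinder $[\ln r_0,\infty)\times S^{n-1}$, we have $\omega_0=o(1)$ and $\Phi_0=O(e^{-\tau t})$, together with all derivatives. Suppose that $P$ is bounded in $C^k$ on the cylinder. The first equation gives $\Phi=O(e^{-\tau t})$ in $C^k$. The second then gives $\omega=\omega_\infty+O(e^{-\tau t})$ in $C^k$, for a connection matrix $\omega_\infty$ on $S^{n-1}$. By the third, $P$ is bounded in $C^{k+1}$. By induction these statements hold for every $k$.

The connection $\omega_\infty$ is flat, as $\Phi\to0$, and $S^{n-1}$ is simply connected. After multiplying $\theta$ by a suitable map $S^{n-1}\to O(n)$, we may thus assume $\omega_\infty=0$. In Cartesian terms we now have
\begin{equation}\label{e:coframe}
P=\Oi(1),\qquad\de P=o(r^{-1}),\qquad d\theta=-\omega\wedge\theta=\Oi(r^{-1-\tau}).
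\end{equation}
For $\gamma\in\Gamma$, the coframe $\gamma^*\theta$ is also orthonormal and parallel along rays. Hence $\gamma^*\theta=A_\gamma\theta$, with $A_\gamma$ orthogonal and independent of $t$. Since $dA_\gamma=A_\gamma\omega-(\gamma^*\omega)A_\gamma$ tends to $0$ on the cylinder, $A_\gamma$ is constant. So $\gamma\mapsto A_\gamma$ is a representation of $\Gamma$.

\emph{The correction.} Let $f=d(\chi\theta)$, a column of closed $2$-forms, and let $\beta=K*f$. Lemma~\ref{l:kernel}~(a) with $\lambda=0$ gives $\beta=O(\rho^{-\tau})$. Since $-\Delta\beta=Df=d^*f$, (\ref{i:schauder}) gives $\beta=\Oi(r^{-\tau})$. The same equation shows that the parts of $\beta$ of degree other than $1$ are harmonic, and so vanish. Therefore $d\beta=f$, and there is a smooth map $y:\RR^n\to\RR^n$ with
$$dy=\chi\theta-\beta,\qquad y(0)=0.$$
The operator $K*$ commutes with orthogonal maps, so $y\circ\gamma=A_\gamma y$. By (\ref{e:coframe}),
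\begin{equation}\label{e:y}
g-\sum_a(dy^a)^2=\Oi(r^{-\tau}),\qquad\de y=\Oi(1),\qquad\de^2y=o(r^{-1}).
\end{equation}
In particular $(\de y)^T\de y$ tends to the identity, and $(\de y)^{-1}=\Oi(1)$.

\emph{The map $y$ is a chart.} Along rays, $\de_r(y-r\de_ry)=-r\de_r^2y=o(1)$, so $y=r\de_ry+o(r)$, uniformly in the direction. Hence $|y|/r\to1$ and $\de_r|y|\to1$. For large $L$, the set $U=\{x:|y(x)|>L\}$ is therefore the exterior of a radial graph, and is connected. The map $y:U\to\RR^n\setminus\overline{B_L}$ is a proper local diffeomorphism, hence a covering. Its target is simply connected, so it is a diffeomorphism. It carries the action of $\Gamma$ to that of $\{A_\gamma\}$, which is thus free, and preserves orientation if $\Gamma$ does. By (\ref{e:y}) and the chain rule, $g$ has order $\tau$ in the coordinates $y$.
\end{proof}

\section{Proofs of Theorems~\ref{t:delRm} and \ref{t:Kahler}}\label{s:thm}

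Our hypotheses on curvature are covariant, so they persist when we change the chart.

\begin{proof}[Proof of Theorem~\ref{t:delRm}]
(a) Let $0<\tau\leq s$ and $\tau<n-2$. Proposition~\ref{p:decay}~(a), with $F=Rm$ and $\sigma=\tau+2$, gives $Rm=\Oi(r^{-2-\tau})$. Proposition~\ref{p:coord} then gives a chart of order $\tau$. This settles the case $s\leq n-2$.

If $s>n-2$, work in such a chart. The functions $x_m\chi\,\delta Rm=O(\rho^{-s-2})$ are integrable, so Proposition~\ref{p:decay}~(b) gives $Rm=\Oi(r^{-n})$. Proposition~\ref{p:coord} gives a chart of order $n-2$.

(b) By (\ref{e:bianchi}), $\delta Rm=\Oi(r^{-n-1})$, so by (a) we may work in a chart of order $1$. By Propositions~\ref{p:decay}~(b) and \ref{p:coord}, it is enough to bound the moments of $\chi\,\delta Rm$. Let $H_{ij}=\chi R_{ij}$, and sum over repeated indices. In this chart (\ref{e:bianchi}) becomes
\begin{align}
\chi(\delta Rm)_{jkl}&=\de_kH_{jl}-\de_lH_{jk}+O(\rho^{-n-2}),\label{e:b1}\\
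\de_iH_{ij}-\tfrac12\de_jH_{ii}&=O(\rho^{-n-2}).\label{e:b2}
\end{align}
The errors remain integrable after multiplication by $x_m$. Put $T_{ij}(L)=\int_{B_L}H_{ij}\,dx$. Since $H=O(\rho^{-n})$, integration by parts has a bounded boundary term:
\begin{equation}\label{e:parts}
\int_{B_L}x_m\,\de_kH_{ij}\,dx=-\delta_{mk}T_{ij}(L)+O(1).
\end{equation}
Multiplying (\ref{e:b2}) by $x_m$ and integrating, we obtain
$$T_{mj}-\tfrac12\delta_{mj}T_{ii}=O(1).$$
As $n\neq2$, the trace of this relation bounds $T_{ii}$, and then the relation bounds $T$. By (\ref{e:b1}) and (\ref{e:parts}), the moments of $\chi\,\delta Rm$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Kahler}]
By Theorem~\ref{t:zero}, $(M,g)$ has finitely many ends and is ALE of order $0$. In case (b) we apply Theorem~\ref{t:delRm}~(a) with any $s>n-2$.

In cases (a) and (c), let $F=\Oi(r^{-2})$ be the closed and coclosed form given on each end by Lemma~\ref{l:ricci}. Proposition~\ref{p:decay}~(a) with $\sigma=3$ gives $Rc=\Oi(r^{-3})$, and hence $\delta Rm=\Oi(r^{-4})$. By Theorem~\ref{t:delRm}~(a) with $s=1$, there is a chart of order $1$. Since $\delta F=0$, Proposition~\ref{p:decay}~(b) applies in that chart and gives $Rc=\Oi(r^{-n})$. By Theorem~\ref{t:delRm}~(b), $(M,g)$ is ALE of order $n-2$.
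\end{proof}

\begin{thebibliography}{99}

\bibitem{AV12} A. Ache and J. Viaclovsky, Obstruction-flat asymptotically locally Euclidean metrics, \emph{Geom. Funct. Anal.} 22 (2012), 832--877.

\bibitem{AHS78} M. Atiyah, N. Hitchin and I. Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London Ser. A} 362 (1978), 425--461.

\bibitem{BKN89} S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, \emph{Invent. Math.} 97 (1989), 313--349.

\bibitem{Besse87} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Carron} G. Carron, Some old and new results about rigidity of critical metric, arXiv:1012.0685.

\bibitem{CT94} J. Cheeger and G. Tian, On the cone structure at infinity of Ricci flat manifolds with Euclidean volume growth and quadratic curvature decay, \emph{Invent. Math.} 118 (1994), 493--571.

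\bibitem{Chen09} S.-Y. S. Chen, Optimal curvature decays on asymptotically locally Euclidean manifolds, arXiv:0911.5538.

\bibitem{CLW08} X. Chen, C. LeBrun and B. Weber, On conformally K\"ahler, Einstein manifolds, \emph{J. Amer. Math. Soc.} 21 (2008), 1137--1168.

\bibitem{CW11} X. Chen and B. Weber, Moduli spaces of critical Riemannian metrics with $L^{n/2}$ norm curvature bounds, \emph{Adv. Math.} 226 (2011), 1307--1330.

\bibitem{GP97} D. Groisser and T. Parker, Sharp decay estimates for Yang-Mills fields, \emph{Comm. Anal. Geom.} 5 (1997), 439--474.

\bibitem{KP} K. Kr\"oncke and O. L. Petersen, Long-time estimates for heat flows on ALE manifolds, arXiv:2006.06662.

\bibitem{Rade93} J. R\aa de, Decay estimates for Yang-Mills fields: two new proofs, in \emph{Global Analysis in Modern Mathematics}, Publish or Perish, 1993, 91--105.

\bibitem{Str10} J. Streets, Asymptotic curvature decay and removal of singularities of Bach-flat metrics, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1301--1324.

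\bibitem{TV05} G. Tian and J. Viaclovsky, Bach-flat asymptotically locally Euclidean metrics, \emph{Invent. Math.} 160 (2005), 357--415.

\bibitem{TV08} G. Tian and J. Viaclovsky, Volume growth, curvature decay, and critical metrics, \emph{Comment. Math. Helv.} 83 (2008), 889--911.

\bibitem{Uhl82} K. Uhlenbeck, Removable singularities in Yang-Mills fields, \emph{Comm. Math. Phys.} 83 (1982), 11--29.

\end{thebibliography}

\end{document}
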